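\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\expit}{\operatorname{expit}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Win-Ratio Regression under Proportional Win Fractions:\\ The Semiparametric Efficiency Bound and an Estimator That Attains It}
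\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proportional win-fractions model plays the role of Cox's model for prioritized composite outcomes, but it restricts only comparisons between subjects, and its efficiency bound has been unknown. We determine the bound for Pocock's rule in continuous time, with any number of components, continuous covariates, and censoring that may depend on the longitudinal history. At every law with smooth positive densities, the local asymptotic minimax variance over all estimators equals the infimum of the sandwich variances of weighted, censoring-corrected pairwise estimating equations. The difficulty is that the model imposes a continuum of quadratic constraints, so that linearizing them does not produce submodels. We construct exact submodels by rearranging the order of early nonfatal events, at a vanishing cost in information. A one-step estimator with data-driven weights attains the bound under product-rate conditions and gives Wald inference. In a randomized trial with a bivariate Lehmann law and a continuous prognostic covariate, it is as efficient at the null as maximum likelihood with the baseline known up to scale. Its efficiency relative to the unweighted estimator can approach $8/3$.
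\end{abstract}

\section{Introduction}

Many clinical studies record several events of unequal importance. The win ratio summarizes them by comparing two patients first on death and then, if necessary, on nonfatal events in a fixed order \citep{fs1999,pocock2012}. In general this summary changes with the length of follow-up \citep{oakes2016,mao2024}. The proportional win-fractions model of \citet{maowang2021} removes the dependence by requiring the covariate-specific win ratio to be log-linear and constant in time. It reduces to Cox's model for a single event, and it contains the multivariate Lehmann models.

For Cox's model, the partial likelihood settles how subjects and times should be weighted. To our knowledge there is no corresponding result for win-ratio regression. \citet{maowang2021} give a class of weighted estimating equations, \citet{maopo} derives pseudo-efficient weights for partially ordered responses, and \citet{fang2026} compare three censoring weights at a fixed horizon. \citet{huang2026} introduce a future-score correction for censored pairs and prove efficiency for the root of one prespecified equation when the outcome law is unrestricted. That bound does not use proportionality, under which infinitely many equations share the same root. Two questions remain: which equation is best, and whether some other kind of estimator can improve on all of them.

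The closest efficiency results concern one pairwise response without a time index. \citet{vermeulen2023} describe the asymptotically normal estimators in the probabilistic index model of \citet{thas2012} and identify a locally efficient one, and \citet{liu2022} study efficiency for between-subject functional response models. For moment restrictions on a single subject, optimal weighting is efficient by the theorem of \citet{chamberlain1987}. Such restrictions are linear in the conditional law. Pairwise restrictions are quadratic, and here there is one for every pair of covariate values and every horizon. Perturbing the law along a solution of the linearized constraints leaves a second-order violation in each of them, and the linearized operator is not boundedly invertible. A lower bound requires laws that satisfy all the constraints exactly.

We construct these laws. Consider the patients whose only event so far is of the lowest priority and occurred before a small time $r$. Their order among themselves can be changed without affecting any other comparison. We show that small oscillations in this order can cancel the violation for all covariate pairs and all horizons at once, including horizons near zero. The use of sinusoids to prescribe a quadratic quantity is borrowed from \citet{nash1954} and from nonholonomic control \citep{murray1993}. The construction gives the exact local minimax risk (Theorem~\ref{thm:minimax}). We then attain the bound by combining future-score correction with estimated weights (Theorem~\ref{thm:linear}), and evaluate it in closed form for a randomized trial (Corollary~\ref{cor:trial}).

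\section{Complete-Data Model}

\subsection{Observed Data Structure}

Fix a window $[0,\tau]$. The baseline vector $X\in\cX$ contains treatment and the confounders, and $Z=z(X)\in\R^p$ is the regressor. The outcome is $Y=(T_1,\ldots,T_V)$, in decreasing order of priority, where $T_1$ is the time of death. We set $T_v=\infty$ if event $v$ does not occur by $\tau$ or is precluded by death. The finite coordinates are positive and distinct. Longitudinal covariates form a right-continuous step process $L$.

Let $P$ be the law of the complete data $F=(X,Y,L)$, and let $\cF_t$ be generated by $X$, $L$ and the event indicators through time $t$. The observation $O$ consists of a censoring time $C\in(0,\tau]$ and the history through $C$. Write $G(t)=\Prb(C\ge t\mid F)$. The assumptions are collected in Appendix~\ref{app:ass}.

\subsection{Complete-Data Score}

Let $T_v^t=T_v$ if $T_v\le t$ and $T_v^t=\infty$ otherwise. Under Pocock's rule, $W_{12}(t)$ indicates that the vector $(T_1^t,\ldots,T_V^t)$ of subject 1 is lexicographically larger than that of subject 2. Put $R_{12}=W_{12}+W_{21}$ and
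\[
M_{12}(t;\beta)=W_{12}(t)-R_{12}(t)\expit\{\beta^\top(Z_1-Z_2)\}.
\]
Define the antisymmetric kernel
\[
\Gamma_t(x,x')=2\,\E\{M_{12}(t;\beta)\mid X_1=x,X_2=x'\}.
\]

\begin{definition}[Proportional Win-Fractions Model]
The model $\cP$ consists of the laws $P$ for which some $\beta=\beta(P)$ gives $\Gamma_t(x,x')=0$ for every $t\le\tau$ and almost every $(x,x')$.
\end{definition}

We write $P_0$ for the true law and $\beta_0=\beta(P_0)$. A \emph{weight} is a bounded measurable real function with $h(t,x,x')=-h(t,x',x)$. Each weight gives a symmetric score with mean zero at $\beta_0$,
\[
k_h(\beta)=\int_0^\tau h(t,X_1,X_2)M_{12}(t;\beta)\,dt,
\qquad
J_h=-\partial_\beta\E\,k_h(\beta)\big|_{\beta_0}\in\R^p .
\]

\subsection{Exact Submodels}

Let $b\in\R^p$, and let $\delta\in L_2(P_0)$ satisfy $\E(\delta\mid X)=0$. Denote by $\dot\Gamma(b,\delta)$ the derivative of $\Gamma$ at $\varepsilon=0$ along $\beta_0+\varepsilon b$ and the signed measures $(1+\varepsilon\delta)\,dP_0$. We call $\dot\Gamma(b,\delta)=0$ almost everywhere the \emph{linearized equation}. Let $U=\min_vT_v$ and $B_r=\{U\le r\}$.

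\begin{proposition}[Exact Submodels]\label{prop:sub}
Suppose Assumptions~\ref{a:id} and~\ref{a:smooth} hold and $(b,\delta)$ solves the linearized equation. There are constants $K_0,r_0>0$ such that, for every $0<r\le r_0$ and $\epsilon>0$, the model $\cP$ contains a path $\widetilde P^\varepsilon$ with the following properties.
\begin{enumerate}
\item[(i)] The covariate law is that of $P_0$, and $\beta(\widetilde P^\varepsilon)=\beta_0+\varepsilon b$.
\item[(ii)] $d\widetilde P^\varepsilon/d\widetilde P^0=1+\varepsilon\widetilde\delta+O(\varepsilon^2)$ uniformly, with $\widetilde\delta$ bounded.
\item[(iii)] $\widetilde P^0=P_0$ outside $B_r$, and $\E_{P_0}\{(\widetilde\delta-\delta)^2\ind_{B_r^c}\}\le\epsilon$.
\item[(iv)] $\E_{\widetilde P^0}(\widetilde\delta^2\ind_{B_r})\le K_0\,\E_{P_0}(\delta^2\ind_{B_r})+\epsilon$.
\end{enumerate}
\end{proposition}

Thus every square-integrable solution of the linearized equation is nearly the score of an exact submodel through a nearby law. The proof is in Appendix~\ref{app:A}.

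\section{Observed-Data Scores}

\subsection{Censoring-Corrected Score}

Let $\Pi_t$ be the conditional law of $Y$ given $\cF_t$. Given working versions $\widehat\Pi$ and $\widehat G$, associate with each subject the signed measure
\begin{equation}\label{eq:nu}
\widehat\nu=\frac{\widehat\Pi_C}{\widehat G(C)}-\int_{(0,C)}\widehat\Pi_t\,d(1/\widehat G)(t).
\end{equation}
Write $\nu$ when the true $\Pi$ and $G$ are used, and $\nu f=\int f(X,y)\,\nu(dy)$. This is the augmented inverse-weighting transformation of \citet{rr1992}; see also \citet{vdlr2003} and \citet{rubin2007}. Applying it to each member of a pair gives a subject-level form of the future-score correction,
\[
K_{12}^h(\beta)=\iint k_h(\beta)\,\widehat\nu_1(dy_1)\,\widehat\nu_2(dy_2).
\]
Measure the nuisance errors, with the fits held fixed, by
\[
\epsilon_G=\Big\|\int_{(0,\tau)}|d(G/\widehat G)|\Big\|_2,
\qquad
\epsilon_\Pi=\Big\|\sup_t\|\widehat\Pi_t-\Pi_t\|_{\mathrm{TV}}\Big\|_2 .
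\]

\begin{lemma}[Censoring Double Robustness]\label{lem:dr}
Suppose Assumption~\ref{a:cens} holds. Uniformly over $|f|\le1$,
\[
\|\widehat\nu f-\nu f\|_2\lesssim\epsilon_G+\epsilon_\Pi,
\qquad\text{and}\qquad
\E\sup_{|f|\le1}|\E(\widehat\nu f-f\mid X)|\lesssim\epsilon_G\epsilon_\Pi .
\]
If $\widehat G=G$, then $\E(\widehat\nu f\mid F)=f(X,Y)$ for every complete-data path.
\end{lemma}

\subsection{Optimally Weighted Score}

Let $f_h(X_1,Y_1)=\E\{k_h(\beta_0)\mid X_1,Y_1\}$. With the true nuisance functions, twice the first Hoeffding projection of $K^h(\beta_0)$ is $\varphi_h=2\nu f_h$. Let $\mathcal G$ be the closure of the linear space $\{(J_h,\varphi_h)\}$ in $\R^p\times L_2$. The coordinates of $Z_1-Z_2$ are weights whose vectors $J_h$ span $\R^p$. Hence, for each $c\in\R^p$, the set $\{\varphi:(c,\varphi)\in\mathcal G\}$ is a nonempty closed affine space. Its element of smallest norm is linear in $c$, and we write it as $c^\top D^{\eff}$.

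\begin{definition}[Pairwise Variance Bound]
Set $\Sigma^{\eff}=\E(D^{\eff}D^{\eff\top})$. Equivalently,
\[
c^\top\Sigma^{\eff}c=\inf\{\Var(\varphi_h):J_h=c\}.
\]
\end{definition}

The coordinates of $D^{\eff}$ are orthogonal to every $\varphi$ with $(0,\varphi)\in\mathcal G$. Therefore, for every weight,
\begin{equation}\label{eq:orth}
\E(\varphi_hD^{\eff})=\Sigma^{\eff}J_h,
\qquad
\Var(\varphi_h)=J_h^\top\Sigma^{\eff}J_h+\|\varphi_h-J_h^\top D^{\eff}\|_2^2 .
\end{equation}

\section{U-Statistic Inference}

By construction, $\Sigma^{\eff}$ is optimal among the corrected pairwise equations. Our main result is that it is optimal among all procedures. Let $\cP_\epsilon$ consist of the laws in $\cP$ within total variation distance $\epsilon$ of $P_0$, each observed under the same censoring mechanism.

\begin{theorem}[Local Asymptotic Minimax Bound]\label{thm:minimax}
Suppose Assumptions~\ref{a:id}--\ref{a:smooth} hold. Let $c\in\R^p$, and let $\ell\ge0$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. Then
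\[
\lim_{\epsilon\downarrow0}\ \liminf_{n\to\infty}\ \inf_{\widehat T_n}\ \sup_{P\in\cP_\epsilon}
\E_P\,\ell\big[\sqrt n\{\widehat T_n-c^\top\beta(P)\}\big]
=\E\,\ell\big\{N(0,c^\top\Sigma^{\eff}c)\big\},
\]
where the infimum is over all functions of $O_1,\ldots,O_n$. The same identity holds with $\limsup$ in place of $\liminf$. It also holds if $\cP_\epsilon$ is restricted to laws with the covariate distribution of $P_0$.
\end{theorem}

The lower bound therefore applies even when the propensity score and the censoring mechanism are known. We next attain it without this knowledge, using a regularized series of moments in the manner of \citet{carrasco2000} and \citet{donald2003}.

Let $h_1,\ldots,h_p$ be the coordinates of $Z_1-Z_2$. Let $h_{p+1},h_{p+2},\ldots$ list the antisymmetrized monomials in $(t,x,x')$, multiplied by indicators of the discrete covariate values and scaled to be bounded by one. Put $N=\lfloor\log n\rfloor$ and $n_0=\lfloor n/\log n\rfloor$, and split the subjects into samples of sizes $n_0$, $n_0$ and $n-2n_0$. Fit $\widehat G$ and $\widehat\Pi$ on the first sample. Let $\mathbf K=(K^{h_1},\ldots,K^{h_N})^\top$, and let $\mathbf U_2$ and $\mathbf U_3$ be its U-statistics on the other two samples.

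The pilot $\check\beta$ minimizes the norm of the first $p$ coordinates of $\mathbf U_2$ over $\Theta$. Let $\widehat J=-\partial_{\beta^\top}\mathbf U_2(\check\beta)$. Let $\widehat\Omega$ be four times the empirical covariance of the row means $(n_0-1)^{-1}\sum_{j\ne i}\mathbf K_{ij}(\check\beta)$ in the second sample. Set
\begin{gather*}
\widehat\Sigma=\{\widehat J^\top(\widehat\Omega+N^{-1}I)^{-1}\widehat J\}^{-1},
\qquad
\widehat B=\widehat\Sigma\widehat J^\top(\widehat\Omega+N^{-1}I)^{-1},\\
\widehat\beta=\check\beta+\widehat B\,\mathbf U_3(\check\beta).
\end{gather*}

\begin{theorem}[Asymptotic Linearity and Efficiency]\label{thm:linear}
Suppose Assumptions~\ref{a:id}, \ref{a:cens} and~\ref{a:rates} hold. Then
\[
\sqrt n(\widehat\beta-\beta_0)=\frac1{\sqrt n}\sum_{i=1}^nD^{\eff}(O_i)+o_p(1),
\qquad
\widehat\Sigma\xrightarrow{p}\Sigma^{\eff}.
\]
In particular, the Wald interval for $c^\top\beta_0$ based on $\widehat\Sigma/n$ has its nominal limiting coverage whenever $c^\top\Sigma^{\eff}c>0$.
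\end{theorem}

This theorem needs no smoothness of $P_0$ beyond what the nuisance rates require, and no propensity model. It holds for any measurable comparison rule with $W_{12}+W_{21}\le1$, with $\Sigma^{\eff}$ computed for that rule. This includes the grid-based status rule of \citet{huang2026}, whose complete-data score, once symmetrized, corresponds to one choice of weights.

\section{Efficiency Gain in a Randomized Trial}

Take $V=2$ and no longitudinal covariates. Let $X=(A,X_0)$ and $Z=(A,Z_0)$, where $Z_0$ is a function of $X_0$ and $A\sim\mathrm{Bernoulli}(e)$ is independent of $X_0$. The Lehmann model is
\begin{equation}\label{eq:lehmann}
\Prb(T_1>t,T_2>s\mid X)=\exp\{-\theta_X\Lambda(s,t)\},\quad 0\le s\le t\le\tau,
\qquad
\theta_X=e^{-\alpha A-\gamma^\top Z_0}.
\end{equation}
It belongs to $\cP$ with $\beta=(\alpha,\gamma^\top)^\top$ \citep{oakes2016,maowang2021}. Let $S$ be its complete-data score for $\log\theta$.

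\begin{corollary}[Parametric Efficiency]\label{cor:trial}
Suppose Assumptions~\ref{a:id}--\ref{a:smooth} and \eqref{eq:lehmann} hold with $\alpha=0$. Suppose the censoring mechanism does not depend on $A$, and the range of $\gamma^\top Z_0$ contains an interval. Then
\[
\Sigma^{\eff}_{\alpha\alpha}=\frac1{e(1-e)\,\E\{\E(S\mid O)^2\}}.
\]
This is the Cram\'er--Rao bound for $\alpha$ in the parametric model where $\Lambda$ is known up to a constant factor.
\end{corollary}

Here an estimator that assumes only proportional win fractions loses nothing to the parametric likelihood. The unweighted equation $\sum_{i<j}(Z_i-Z_j)M_{ij}(\tau;\beta)=0$ can lose a good deal. Take $\Lambda(s,t)=\lambda_1t+\lambda_2s$ and no censoring before $\tau$, and put $\zeta=(\lambda_1+\lambda_2)\tau$. As $\gamma\to0$, the inverse variances of the optimal and unweighted estimators, divided by $e(1-e)$, tend to
\[
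1-e^{-\lambda_1\tau}+\frac{\lambda_2(1-e^{-\zeta})}{\lambda_1+\lambda_2}
\qquad\text{and}\qquad
\frac34\,\frac{(1-e^{-2\zeta})^2}{1-e^{-3\zeta}} .
\]
The first is the expected number of events. The second comes from the Wilcoxon slope $(1-e^{-2\zeta})/2$ and the tie-corrected variance $(1-e^{-3\zeta})/3$. The ratio is $1.20$ at $(\lambda_1\tau,\lambda_2\tau)=(0.2,1)$ and $1.90$ at $(1,4)$. It tends to $8/3$ as $\lambda_1\tau$ and $\lambda_2/\lambda_1$ tend to infinity.

\section{Discussion}

Efficient win-ratio regression has two ingredients. Future-score correction recovers information from censored histories, and weighting across pairs and horizons uses the information in the proportionality assumption. Theorem~\ref{thm:minimax} shows that no further gain is available in the local minimax sense.

The lower bound has three limits. First, it uses the continuous ordering of event times in Pocock's rule, and we do not claim it for rules with finitely many states. Second, Assumption~\ref{a:smooth} excludes densities that are singular at time zero, such as those of the Gumbel--Hougaard copula. Third, the least favorable paths pass through laws arbitrarily close to $P_0$, which are less smooth than $P_0$. We do not identify the tangent space at $P_0$ itself, or the bound within a fixed smoothness class. Theorem~\ref{thm:linear} is free of the first two restrictions.

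All results are asymptotic. The gain in Corollary~\ref{cor:trial} may require large samples when the covariate is only weakly prognostic, and the finite-sample choice of the basis and ridge penalty remains to be studied.

\appendix

\section{Properties of the Complete-Data Model}\label{app:A}

This appendix proves Proposition~\ref{prop:sub}. ``Smooth'' means $C^\infty$ up to the boundary in all continuous arguments. Constants in $\lesssim$ and $\asymp$ do not depend on $r$ or on the perturbation. A dot denotes $\partial_\varepsilon$ at zero. Norms in $x$ use Lebesgue measure times counting measure, which is equivalent to the covariate law.

For a kernel $B$ on $\cX^2$, let $\|B\|_*^2=\sum_{|a|\le6d}\|\partial_x^aB\|_2^2$, with derivatives in the first argument only. For antisymmetric $K$, define
\[
\|K\|_\sharp=\inf\{\|B\|_*:K(x,x')=B(x,x')-B(x',x)\}.
\]
Then $\|K\|_2\le2\|K\|_\sharp$, and multiplication by a smooth symmetric function is bounded in $\|\cdot\|_\sharp$. For an absolutely continuous family $K_t$ with $K_0=0$, put
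\[
\tn{K}^2=\int_0^\tau t^{-2}\|\partial_tK_t\|_\sharp^2\,dt .
\]
We use Hardy's inequality $\int_0^r(t^{-1}\int_0^tg)^2dt\le4\int_0^rg^2$ repeatedly. It gives
\begin{equation}\label{eq:hardy}
\int_0^\tau t^{-4}\|K_t\|_\sharp^2\,dt\le4\tn{K}^2 .
\end{equation}

\subsection{Prescribed Net Benefit}

For functions on an interval, let $\omega(f,g)=\iint\operatorname{sgn}(v-v')f(v)g(v')\,dv\,dv'$. For two densities this is the probability of a win minus that of a loss.

\begin{lemma}[Prescribed Net Benefit]\label{lem:fourier}
For every $a>0$ there are functions $\chi_x$ on $[0,1]$ with $\sup_x\|\chi_x\|_{C^1}\le a$, and a linear map $\mathcal R$, with the following property. For every smooth antisymmetric $K$, the functions $\pi_x=1+\chi_x+(\mathcal RK)_x$ satisfy
\[
\int_0^1\pi_x=1,\qquad\omega(\pi_x,\pi_{x'})=K(x,x').
\]
Moreover, for some integer $k_0$ and constants depending on $a$,
\[
\Big(\int\|(\mathcal RK)_x\|_{C^1}^2dx\Big)^{1/2}\lesssim\|K\|_\sharp,
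\qquad
\sup_x\|(\mathcal RK)_x\|_{C^1}\lesssim\|K\|_{C^{k_0}} .
\]
\end{lemma}

\begin{proof}
For $i\ge1$, let
\[
c_i(v)=\cos\{2\pi(i+1)v\},\qquad s_i(v)=-2\pi\big[(i+1)\sin\{2\pi(i+1)v\}-\sin(2\pi v)\big].
\]
These functions have mean zero. If $g$ has mean zero, then $\omega(f,g)=2\int_0^1f(v)\int_0^vg$. Hence $\omega(c_i,s_j)=\ind\{i=j\}$, and $\omega$ vanishes on the pairs $(1,c_i)$, $(1,s_i)$, $(c_i,c_j)$ and $(s_i,s_j)$. Also $\|c_i\|_{C^1}\lesssim i$ and $\|s_i\|_{C^1}\lesssim i^2$.

Let $\psi_i$ be the orthonormal basis of $L_2(\cX)$ formed from products of Legendre polynomials and indicators of discrete values, ordered by maximal degree. Then $\|\psi_i\|_\infty\lesssim i^{1/2}$. Expand $K=\sum K_{ij}\psi_i\otimes\psi_j$ and, for small $a_1>0$, set
\[
\chi_x=a_1\sum_ii^{-3}\psi_i(x)c_i,
\qquad
(\mathcal RK)_x=a_1^{-1}\sum_{i<j}i^3K_{ij}\psi_j(x)s_i .
\]
The first series converges in $C^1$ uniformly in $x$. The relations above give
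\[
\omega(\pi_x,\pi_{x'})=\sum_{i<j}K_{ij}\{\psi_i(x)\psi_j(x')-\psi_j(x)\psi_i(x')\}=K(x,x').
\]
If $K_{ij}=B_{ij}-B_{ji}$, the first norm in the lemma is at most a constant times
\[
\sum_ii^5\Big(\sum_{j>i}K_{ij}^2\Big)^{1/2}
\lesssim\Big(\sum_{i<j}i^{12}K_{ij}^2\Big)^{1/2}
\lesssim\Big(\sum_{i,j}i^{12}B_{ij}^2\Big)^{1/2}\lesssim\|B\|_* .
\]
For the last step, apply $3d$ times the symmetric operator $1-\sum_l\partial_l\,x_l(1-x_l)\partial_l$, whose eigenvalue at $\psi_i$ is of order $i^{2/d}$. Applying it in both arguments shows that $K_{ij}$ decays faster than any power, which gives the uniform bound. If $d=0$, all sums are finite.
\end{proof}

\subsection{Smooth Approximation}

Let $p_x$ be the conditional density of $Y$. Let $\rho_x$ and $u_x$ be the density and distribution function of $U$ on $[0,\tau]$. Put
\[
\theta_x=e^{-\beta^\top z(x)},\qquad
\kappa=\frac{\theta_{x'}-\theta_x}{\theta_x+\theta_{x'}},\qquad
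\vartheta=\frac{2\theta_x\theta_{x'}}{\theta_x+\theta_{x'}} .
\]
Then $2M_{12}=W_{12}-W_{21}-\kappa R_{12}$. Under a law with densities, a pair is tied only when both subjects are event-free. Splitting according to who has had an event by $t$ gives $\Gamma=\Gamma^{(1)}+\Gamma^{(2)}$, where
\begin{equation}\label{eq:split}
\Gamma^{(1)}_t=\vartheta\Big\{\frac{u_{x'}(t)}{\theta_{x'}}-\frac{u_x(t)}{\theta_x}\Big\},
\qquad
\Gamma^{(2)}_t=\iint j_t(y,y')\,p_x(y)\,p_{x'}(y'),
\end{equation}
and $j_t=\ind\{U\le t,U'\le t\}\{W_{12}(t)-W_{21}(t)+\kappa\}$.

\begin{lemma}[Smooth Approximation]\label{lem:approx}
Let $(b,\delta)$ solve the linearized equation, and let $\epsilon'>0$. There is a path $P^\varepsilon$ through $P_0$, with fixed covariate law and outcome densities smooth in $(\varepsilon,x,y)$, such that:
\begin{enumerate}
\item[(a)] $dP^\varepsilon/dP_0=1+\varepsilon\delta^*+O(\varepsilon^2)$ uniformly, with $\delta^*$ bounded and $\|\delta^*-\delta\|_2\le\epsilon'$;
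\item[(b)] if $\Gamma^\varepsilon$ is the kernel of $(\beta_0+\varepsilon b,P^\varepsilon)$, then $t^{-2}\Gamma^\varepsilon_t$ is smooth in $(\varepsilon,t,x,x')$, and $\tn{\dot\Gamma}\le\epsilon'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth densities, $t^{-2}\Gamma_t^{(2)}$ is smooth. Indeed, split the integral according to the two lists of events up to $t$, integrate out later events, and divide the event times by $t$. The factor $j_t$ no longer depends on $t$, the densities remain smooth, and the Jacobian is a power of $t$ of degree at least two. Since $\Gamma=0$ at $P_0$, \eqref{eq:split} shows that $\rho_x(0)/\theta_x$ is a constant $a_0$. Hence
\[
\rho_x(t)=\theta_x\{a_0+tg_x(t)\}\qquad\text{with $g$ smooth.}
\]

Now consider any $b$ and any square-integrable perturbation $\dot p$. We have $\dot\Gamma_t^{(2)}(x,x')=B_t(x,x')-B_t(x',x)$, where
\[
B_t(x,x')=\iint j_t\,p_x\,\dot p_{x'}+\tfrac12\dot\kappa\,u_x(t)u_{x'}(t).
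\]
Let $\iota_x(t)$ be the sum over $v$ of the densities of $T_v$ at $t$ under the measure $|\dot p_x|$. Then $\int\|\iota(t)\|_2^2\,dt\lesssim\|\dot p\|_2^2$. As a function of $t$, $j_t$ is a bounded step function. It jumps only at an event of one subject, and only if the other has already had an event. The $x$-derivatives of $p_x$ and $\kappa$ are bounded. Therefore
\[
\|\partial_tB_t\|_*\lesssim t|b|+t\|\iota(t)\|_2+\int_0^t\|\iota(s)\|_2\,ds,
\]
and Hardy's inequality gives
\begin{equation}\label{eq:G2}
\tn{\dot\Gamma^{(2)}}\lesssim|b|+\|\dot p\|_2 .
\end{equation}

Take $\dot p=p\,\E(\delta\mid X,Y)$, and let $\sigma_x=\{\dot\rho_x+b^\top z(x)\rho_x\}/\theta_x$ be the derivative of $\rho_x/\theta_x$. By \eqref{eq:split},
\begin{equation}\label{eq:G1}
\partial_t\dot\Gamma_t^{(1)}=\dot\vartheta\,t(g_{x'}-g_x)+\vartheta(\sigma_{x'}-\sigma_x).
\end{equation}
Because $\dot\Gamma^{(1)}=-\dot\Gamma^{(2)}$, \eqref{eq:G2} implies that $(\sigma_{x'}-\sigma_x)/t$ is square-integrable in $(t,x,x')$. Averaging over $x'$ gives
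\[
\sigma_x(t)=\dot a(t)+t\dot g_x(t)\qquad\text{with $\dot a$ and $\dot g$ square-integrable.}
\]

Choose smooth $L_2$ approximations $a^*$ and $g^*$ of $\dot a$ and $\dot g$. Choose a smooth approximation $p^*$ of $\dot p$ on every simplex except two: the one where death is the only event, and the event-free atom. On those simplices set $p^\varepsilon=p+\varepsilon p^*$. Define $p^\varepsilon$ on the remaining two by requiring total mass one and
\[
\rho_x^\varepsilon(t)=e^{-(\beta_0+\varepsilon b)^\top z(x)}\big[a_0+\varepsilon a^*(t)+t\{g_x(t)+\varepsilon g_x^*(t)\}\big].
\]
These densities are smooth and positive for small $\varepsilon$, and their derivative is close to $\dot p$ in $L_2$. The terms $a_0+\varepsilon a^*$ cancel in $\Gamma^{(1)}$, so $t^{-2}\Gamma_t^\varepsilon$ is smooth. Apply \eqref{eq:G2} and \eqref{eq:G1} to the difference between the new direction and the old one, which has $b=0$. This shows that $\tn{\dot\Gamma}$ is as small as desired.

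Finally, truncate and recenter $\delta-\E(\delta\mid X,Y)$ to obtain a bounded approximation $\delta^\perp$ with $\E(\delta^\perp\mid X,Y)=0$. Multiply the conditional law of $L$ by $1+\varepsilon\delta^\perp$. This does not affect $\Gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sub}}

Start from the path of Lemma~\ref{lem:approx}, with $\epsilon'$ to be chosen after $r$. We suppress $\varepsilon$ where no confusion can arise.

\medskip\noindent\textbf{The group to be rearranged.}
Let $\xi=(T_1,\ldots,T_{V-1})$ and $H=\min_{v<V}T_v$. Let $T^\circ=T_V$ if $T_V<H$, and $T^\circ=\infty$ otherwise. For $s\le t$, let $q_x(s,t)$ be the density of $\{T_V=s,H>t\}$. The law of $(T^\circ,H)$ has density
\begin{equation}\label{eq:three}
-\partial_tq_x(s,t)\ \text{at }(s,t),\qquad
q_x(s,\tau)\ \text{at }(s,\infty),\qquad
\rho_x(t)-q_x(t,t)\ \text{at }(\infty,t).
\end{equation}
All three functions are smooth and positive by Assumption~\ref{a:smooth}.

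At horizon $t$, subjects with $H\le t$ are ranked by $\xi$. They lose to subjects with $T_V\le t<H$, who are ranked by $T_V$ and lose to the event-free. Put $t_r=\min(t,r)$ and
\[
m_x(t)=\int_0^{t_r}q_x(s,t)\,ds\asymp t_r,
\qquad
Q_t(x,x')=\omega\{q_x(\cdot,t)\ind_{[0,t_r]},\,q_{x'}(\cdot,t)\ind_{[0,t_r]}\}.
\]
If we alter $q_x(\cdot,t)$ on $[0,t_r]$ while preserving $m_x(t)$ and the law of $\xi$, then $\Gamma_t$ changes by exactly the change in $Q_t$.

\medskip\noindent\textbf{Cancelling the violation.}
Fix $\lambda>0$ with $(1+2\lambda)q_x(0,0)<\rho_x(0)$ for all $x$ at $\varepsilon=0$. Apply Lemma~\ref{lem:fourier} with $a$ small relative to $\lambda$. Neither choice depends on $r$. Define
\[
k_t=\frac{Q_t-\Gamma_t}{m_x(t)m_{x'}(t)},\qquad
\eta_x(\cdot,t)=(\mathcal Rk_t)_x,\qquad
\pi_x=1+\chi_x+\eta_x,
\]
and, for $s\le t_r$,
\begin{equation}\label{eq:qt}
\widetilde q_x(s,t)=m_x(t)\,\pi_x(v,t)\,\partial_sv,
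\qquad v=(s/t_r)^{1+\lambda}.
\end{equation}
For $s>r$, keep $\widetilde q=q$. By Lemma~\ref{lem:approx}(b), $k_t$ is smooth in $(\varepsilon,t,x,x')$ on each of $[0,r]$ and $[r,\tau]$, and it is continuous at $t=r$. The functional $\omega$ is invariant under increasing changes of variable. Hence $\widetilde q$ has the same $m$ as $q$, and it replaces $Q_t$ by $Q_t-\Gamma_t$.

Define $\widetilde P^\varepsilon$ to equal $P^\varepsilon$ outside $B_r$. On $B_r$, generate $(T^\circ,H)$ from \eqref{eq:three} with $\widetilde q$ in place of $q$; positivity is checked below. The density of $H$ on $B_r$ is $\rho-\partial_tm$ for $t<r$ and $-\partial_tm$ for $t>r$, with mass $m(\tau)$ at infinity. It is thus unchanged. Draw $\xi$ from its $P^\varepsilon$-conditional law given $(X,H,B_r)$, set $T_V=T^\circ$, and give $L$ a fixed path. The law of $\xi$ given $X$ is then preserved. Consequently $\widetilde P^\varepsilon$ has $\Gamma_t=0$ for every $t$, with coefficient $\beta_0+\varepsilon b$.

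\medskip\noindent\textbf{Positivity.}
Let $D=t\partial_t$ and $\lambda_t=1+\lambda$ for $t<r$. Let $D=\partial_t$ and $\lambda_t=0$ for $t>r$. Differentiating \eqref{eq:qt} at fixed $s$ gives
\begin{equation}\label{eq:Xi}
-D\widetilde q=m\,\Xi\,\partial_sv,
\qquad
\Xi=(\lambda_t-Dm/m)\pi+\lambda_tv\,\partial_v\pi-D\eta,
\end{equation}
where $D\eta$ is taken at fixed $v$.

At $\varepsilon=0$ we have $\Gamma=0$. So $k_t$ is $\omega$ evaluated at the rescaled densities $w\mapsto t_rq_x(t_rw,t)/m_x(t)$ on $[0,1]$. Each equals $1$ plus $t_r$ times a smooth function of $(w,t_r,t,x)$. Hence $k_t$ and $Dk_t$ are $O(r)$ in $C^{k_0}$, and $\eta$ and $D\eta$ are uniformly $O(r)$ in $C^1$.

For $t<r$, we have $\lambda_t-Dm/m=\lambda+O(r)$. For $t>r$, the ratio $-Dm/m$ is bounded above and away from zero, because $q$ and $-\partial_tq$ are. For small $a$ and $r$ it follows that $\pi\asymp1$ and $\Xi\asymp1$. The choice of $\lambda$ also gives, for $t<r$,
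\begin{equation}\label{eq:direct}
\rho_x(t)-\widetilde q_x(t,t)=\rho_x(t)-(1+\lambda)\,t^{-1}m_x(t)\,\pi_x(1,t)\asymp1 .
\end{equation}

For fixed $r$, the functions $m/t_r$, $\pi$, $\Xi$ and \eqref{eq:direct} have two uniformly bounded derivatives in $\varepsilon$, by the second bound in Lemma~\ref{lem:fourier}. They therefore remain positive for small $\varepsilon$, and their ratios to their values at zero have the expansion in (ii). The conditional law of $\xi$ inherits this expansion from Lemma~\ref{lem:approx}(a). This proves (i) and (ii). Outside $B_r$ we have $\widetilde\delta=\delta^*$, which gives (iii).

\medskip\noindent\textbf{Information in the rearranged group.}
The conditional score of $\xi$ is orthogonal to the score of $(T^\circ,H)$. It contributes at most $\E(\delta^{*2}\ind_{B_r})$, since the law of $(X,\xi)$ on $B_r$ was preserved. It remains to bound the score of $(T^\circ,H)$.

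Let $\varpi$ be the measure equal to $dt$ on $(0,r)$ and $r\,dt$ on $(r,\tau)$, with mass $r$ at infinity. On $B_r$, the conditional law of $H$ is bounded by a constant times $\varpi$. At $t=\infty$, we evaluate all functions at $\tau$ and omit terms containing a time derivative. Define
\[
\varsigma_x(t)=
\begin{cases}
|\dot\rho_x(t)|+|\dot q_x(t,t)|+\int_0^t|\partial_t\dot q_x(s,t)|\,ds+t^{-1}\int_0^t|\dot q_x(s,t)|\,ds,&t<r,\\[3pt]
r^{-1}\int_0^r\{|\dot q_x(s,t)|+|\partial_t\dot q_x(s,t)|\}\,ds,&t>r.
\end{cases}
\]
For $s\le r$, the functions $\dot\rho(s)$, $-\partial_t\dot q(s,t)$ and $\dot q(s,\tau)$ are marginals of the perturbation restricted to $B_r$. Also $\dot q(s,t)=\dot q(s,\tau)-\int_t^\tau\partial_w\dot q(s,w)\,dw$. For $t<r$, the last term of $\varsigma_x(t)$ is at most the average over $(0,t)$ of the two preceding terms. The Cauchy--Schwarz and Hardy inequalities therefore give
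\begin{equation}\label{eq:vs}
\int\|\varsigma(t)\|_2^2\,d\varpi(t)\lesssim\E(\delta^{*2}\ind_{B_r}).
\end{equation}

Directly from the definitions, $|\dot m/m|+|D(\dot m/m)|\lesssim\varsigma$. By \eqref{eq:qt}--\eqref{eq:direct}, the score of $(T^\circ,H)$ at $H=t$ is thus bounded by a constant times
\begin{equation}\label{eq:score}
\varsigma_x(t)+\|\dot\eta_x(\cdot,t)\|_{C^1}+\|D\dot\eta_x(\cdot,t)\|_{C^1}.
\end{equation}

Next, $\dot Q_t(x,x')=E_t(x,x')-E_t(x',x)$, where $E_t=\omega(q_x,\dot q_{x'})$ on $[0,t_r]$. Its time derivative is
\[
\partial_tE_t=\ind\{t<r\}\{q_x(t,t)\dot m_{x'}-\dot q_{x'}(t,t)m_x\}
+\omega(\partial_tq_x,\dot q_{x'})+\omega(q_x,\partial_t\dot q_{x'}).
\]
The factors depending on $x$ are smooth, so $\|E_t\|_*+\|DE_t\|_*\lesssim t_r^2\|\varsigma(t)\|_2$. The function $t_r^2/(m_xm_{x'})$ and its image under $D$ are smooth in $(x,x')$, uniformly in $r$ and $t$. The terms arising from $\dot m$ have the form $k_t(x,x')\dot m_{x'}/m_{x'}$, antisymmetrized, and are bounded in the same way. Hence
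\[
\|\dot k_t\|_\sharp+\|D\dot k_t\|_\sharp
\lesssim\|\varsigma(t)\|_2+t_r^{-2}\big(\|\dot\Gamma_t\|_\sharp+\|D\dot\Gamma_t\|_\sharp\big).
\]
By \eqref{eq:hardy}, the squared last term has $\varpi$-integral at most $K_r\tn{\dot\Gamma}^2$, where $K_r$ depends on $r$ but not on the perturbation. Combining this with \eqref{eq:vs}, \eqref{eq:score} and the first bound in Lemma~\ref{lem:fourier} yields
\[
\E_{\widetilde P^0}(\widetilde\delta^2\ind_{B_r})\lesssim\E(\delta^{*2}\ind_{B_r})+K_r\tn{\dot\Gamma}^2 .
\]
Choosing $\epsilon'$ small, given $r$ and $\epsilon$, proves (iv). \qed

\section{Large-Sample Theory and Proofs}

\subsection{Assumptions}\label{app:ass}

\begin{assumption}[Sampling and Identification]\label{a:id}
Subjects are independent and identically distributed with $P_0\in\cP$. The space $\cX$ is the product of $[0,1]^d$, $d\ge0$, and a finite set, and $z$ is continuous. The coefficient $\beta_0$ is interior to a compact convex set $\Theta$. The matrix $\E\{(Z_1-Z_2)(Z_1-Z_2)^\top\int_0^\tau R_{12}(t)\,dt\}$ is nonsingular.
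\end{assumption}

\begin{assumption}[Sequentially Independent Censoring and Positivity]\label{a:cens}
The censoring mechanism is defined on all complete-data paths. For each $t$, $\Prb(C>t\mid F)$ depends only on the history through $t$, and $G(\tau)$ is bounded away from zero. A working $\widehat G$ has these properties too. A working $\widehat\Pi_t$ is a probability kernel, measurable in $t$ and the history through $t$, and $\widehat\Pi_\tau$ is the point mass at $Y$.
\end{assumption}

\begin{assumption}[Smooth Positive Densities]\label{a:smooth}
Pocock's rule is used, with $V\ge2$. The function $z$ is smooth, and $X$ has a density bounded above and away from zero. For every ordered list of $k\ge0$ distinct event types, with death appearing only last, consider the outcomes consisting of exactly these events at times $s_1<\cdots<s_k$. Their conditional density given $X=x$ is smooth and strictly positive on $\cX\times\{0\le s_1\le\cdots\le s_k\le\tau\}$. The case $k=0$ refers to the event-free probability.
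\end{assumption}

Assumption~\ref{a:smooth} places no condition on $L$ or on censoring. It holds, for example, for independent exponential latent times with rates $\theta_x\lambda_v$.

\begin{assumption}[Nuisance Rates]\label{a:rates}
The fits $\widehat G$ have a common positive lower bound, and
\[
(\epsilon_G+\epsilon_\Pi)\log n=o_p(1),\qquad\epsilon_G\epsilon_\Pi\log n=o_p(n^{-1/2}).
\]
\end{assumption}

\subsection{Censoring Double Robustness}

\begin{proof}[Proof of Lemma~\ref{lem:dr}]
The argument is standard. Positivity bounds the total variation of $\widehat\nu$. Integrate \eqref{eq:nu} over the law of $C$ given $F$, and use $d(G/\widehat G)=dG/\widehat G(t)+G(t+)\,d(1/\widehat G)$. This gives
\[
\E(\widehat\nu f\mid F)-f=\int_{(0,\tau)}(f-\widehat\Pi_tf)\,d(G/\widehat G)(t),
\]
which vanishes if $\widehat G=G$. The integrator is adapted. After taking expectations given $X$, we may therefore replace $f$ in the integrand by $\Pi_tf$, and Cauchy--Schwarz gives the product bound. For the $L_2$ bound, use \eqref{eq:nu} and note that the variation of $1/\widehat G-1/G=(G/\widehat G-1)/G$ is at most a constant times that of $G/\widehat G$.
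\end{proof}

\subsection{Efficient Influence Function}

For $\delta\in L_2(P_0)$, write $\cS\delta=\E(\delta\mid O)$, and let $\delta_t=\E(\delta\mid\cF_t)$ be the right-continuous martingale. Under Assumption~\ref{a:cens}, it remains a martingale when the censoring indicators are added to the history. Optional stopping, and integration by parts in \eqref{eq:nu}, give
\[
\cS\delta=\delta_C=\delta_0+\int_0^\tau\ind\{C\ge t\}\,d\delta_t,
\qquad
\nu f=f_0+\int_0^\tau\frac{\ind\{C\ge t\}}{G(t)}\,df_t .
\]
Since $\E(\ind\{C\ge t\}\mid F)=G(t)$, the martingale isometry yields
\begin{equation}\label{eq:iso}
\|\cS\delta\|_2\asymp\|\delta\|_2,\qquad
\|\nu f\|_2\lesssim\|f\|_2,\qquad
\E(\nu f\cdot\cS\delta)=\E(f\delta).
\end{equation}
Moreover $\nu f=\cS(f_0+\int df_t/G)$, and this preimage has the same conditional mean given $X$ as $f$.

\begin{lemma}[Least Favorable Direction]\label{lem:lf}
A pair $(b,\delta)$ solves the linearized equation if and only if $\E(\varphi_h\cS\delta)=J_h^\top b$ for every weight $h$. For every $c\in\R^p$, there is a solution with $b=\Sigma^{\eff}c$ and $\cS\delta=c^\top D^{\eff}$.
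\end{lemma}

\begin{proof}
Differentiating $\E k_h=\frac12\E\int h\,\Gamma_t\,dt$ and using \eqref{eq:iso} gives
\[
\tfrac12\E\int h\,\dot\Gamma_t\,dt=2\E(f_h\delta)-J_h^\top b=\E(\varphi_h\cS\delta)-J_h^\top b .
\]
The kernel $\dot\Gamma$ is integrable and antisymmetric, so the first claim follows. By \eqref{eq:iso}, the image under $\cS$ of $\{\delta:\E(\delta\mid X)=0\}$ is closed. It contains every $\varphi_h$, because $\E(f_h\mid X)=0$, and hence it contains $c^\top D^{\eff}$. The second claim now follows from \eqref{eq:orth}.
\end{proof}

\subsection{Asymptotic Linearity and Normality}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Condition on the first sample. The entries of $\mathbf K$ and their first two derivatives in $\beta$ are uniformly bounded. Let $\mathbf J$ have rows $J_{h_l}^\top$, and let $\boldsymbol\varphi=(\varphi_{h_l})_{l\le N}$. Put
\[
\widehat{\boldsymbol\varphi}(O_1)=2\big[\E\{\mathbf K_{12}(\beta_0)\mid O_1\}-\E\,\mathbf K_{12}(\beta_0)\big],
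\qquad\Omega=\Var(\widehat{\boldsymbol\varphi}).
\]
Apply Lemma~\ref{lem:dr} to each of the two independent subjects. It shows that $\E\mathbf K(\beta)$ and its derivative differ from their complete-data values by $O(N^{1/2}\epsilon_G\epsilon_\Pi)$, and that
\begin{equation}\label{eq:phihat}
\|\widehat{\boldsymbol\varphi}-\boldsymbol\varphi\|_2\lesssim N^{1/2}(\epsilon_G+\epsilon_\Pi).
\end{equation}

The first $p$ complete-data moments form the gradient of a strictly concave function, whose Hessian is nonsingular by Assumption~\ref{a:id}. The uniform law of large numbers and a Taylor expansion give $\check\beta-\beta_0=O_p(n_0^{-1/2})$. Entrywise variance bounds for bounded U-statistics then give
\[
\|\widehat J-\mathbf J\|=O_p(N^{1/2}n_0^{-1/2}),\qquad\|\widehat\Omega-\Omega\|=O_p(Nn_0^{-1/2}).
\]

For each $c$,
\begin{equation}\label{eq:min}
c^\top\widehat\Sigma c=\min\{w^\top\widehat\Omega w+|w|^2/N:\widehat J^\top w=c\},
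\end{equation}
with minimizer $\widehat B^\top c$. The span of the $h_l$ is dense among antisymmetric functions in $L_2$, and $h\mapsto(J_h,\varphi_h)$ is $L_2$-continuous by \eqref{eq:iso}. Hence some fixed finite combination $h$ has $J_h=c$ and variance arbitrarily close to $c^\top\Sigma^{\eff}c$. Changing its first $p$ coefficients by $o_p(1)$ makes it feasible in \eqref{eq:min}, and its objective tends to $\Var(\varphi_h)$. Therefore $c^\top\widehat\Sigma c\le c^\top\Sigma^{\eff}c+o_p(1)$. The ridge term now gives $\|\widehat B\|=O_p(N^{1/2})$, and so
\begin{equation}\label{eq:var}
c^\top\widehat B\,\Omega\,\widehat B^\top c\le c^\top\widehat\Sigma c+o_p(1)\le c^\top\Sigma^{\eff}c+o_p(1).
\end{equation}

Taylor expansion gives $\mathbf U_3(\check\beta)=\mathbf U_3(\beta_0)-\widehat J(\check\beta-\beta_0)+O_p(N^{1/2}/n_0)$. Since $\widehat B\widehat J=I$, Hoeffding's decomposition on the third sample yields
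\begin{equation}\label{eq:exp}
\widehat\beta-\beta_0=\frac1{n-2n_0}\sum_{i>2n_0}\widehat B\widehat{\boldsymbol\varphi}(O_i)
+O_p\big(N/n_0+N\epsilon_G\epsilon_\Pi\big).
\end{equation}
The remainder is $o_p(n^{-1/2})$.

By \eqref{eq:phihat}, $\|\widehat B(\widehat{\boldsymbol\varphi}-\boldsymbol\varphi)\|_2=o_p(1)$. The function $c^\top\widehat B\boldsymbol\varphi$ equals $\varphi_{\widehat h}$ for a weight with $J_{\widehat h}=\mathbf J^\top\widehat B^\top c=c+o_p(1)$. Comparing \eqref{eq:var} with the second identity in \eqref{eq:orth} forces
\[
\|c^\top\widehat B\widehat{\boldsymbol\varphi}-c^\top D^{\eff}\|_2=o_p(1),
\qquad
c^\top\widehat\Sigma c=c^\top\Sigma^{\eff}c+o_p(1).
\]
The third sample is independent of $\widehat B$, and $n_0/n\to0$. The stated expansion therefore follows from \eqref{eq:exp} by conditional Chebyshev's inequality.
\end{proof}

\subsection{Local Asymptotic Minimax Bound}

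\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Write $s^2=c^\top\Sigma^{\eff}c$.

\medskip\noindent\textbf{Lower bound.}
We may assume $s^2>0$. Take $(b,\delta)$ from Lemma~\ref{lem:lf}, so that $c^\top b=\|\cS\delta\|_2^2=s^2$, and apply Proposition~\ref{prop:sub} with tolerance $\epsilon_1$. The observed-data path is differentiable in quadratic mean by (ii).

Its Fisher information $I_r$ can only increase if we also reveal the history through $\max(C,r)$, which determines $\ind_{B_r}$. Use Jensen's inequality and (iv) on $B_r$, and (iii) outside it. This gives
\[
I_r\le K_0\E(\delta^2\ind_{B_r})+\epsilon_1+\big(\|\delta_{\max(C,r)}\|_2+\epsilon_1^{1/2}\big)^2 .
\]
The martingale isometry gives $\|\delta_{\max(C,r)}\|_2^2\le s^2+\|\delta_r-\delta_0\|_2^2$. Both $\E(\delta^2\ind_{B_r})$ and $\|\delta_r-\delta_0\|_2$ tend to zero with $r$. Thus, for any $\epsilon_2>0$, we have $I_r\le s^2+\epsilon_2$ when $r$ and $\epsilon_1$ are small. Adding an independent Gaussian observation, we may take the information to equal $s^2+\epsilon_2$.

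The distance from $\widetilde P^0$ to $P_0$ is at most a constant times $P_0(B_r)$. So the path lies in any prescribed $\cP_\epsilon$ for small $r$ and $\varepsilon$. The local asymptotic minimax theorem \citep[Theorem~8.11]{vdv1998} states that, in a model differentiable in quadratic mean with information $I>0$, the limiting local maximum risk for a parameter with derivative $\dot\psi$ is at least $\E\,\ell\{N(0,\dot\psi^2/I)\}$. Here $\dot\psi=s^2$, which gives the variance $s^4/(s^2+\epsilon_2)$. Let $\epsilon_2\downarrow0$. The path keeps the covariate law fixed, which proves the lower bound in the restricted model as well.

\medskip\noindent\textbf{Upper bound.}
Use $\widehat\beta$ with $\widehat G=G$, and let $\widehat\Pi$ be a version of $\Pi$ under $P_0$ defined on all paths. By a diagonal argument, it suffices to bound the limiting risk along every sequence $P_n\in\cP$ converging to $P_0$ in total variation.

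By the last assertion of Lemma~\ref{lem:dr}, the corrected kernels have exactly their complete-data means under $P_n$. The first $p$ moments converge uniformly on $\Theta$, so strict concavity gives $\beta(P_n)\to\beta_0$. For each fixed weight, the kernel is bounded. Its mean derivative and projection variance under $P_n$ therefore converge to $J_h$ and $\Var(\varphi_h)$. Hence the derivations of \eqref{eq:var} and \eqref{eq:exp} remain valid under $P_n$, with centering at $\beta(P_n)$ and no bias term.

Given the first two samples, the summands of $c^\top(\widehat\beta-\beta(P_n))$ in \eqref{eq:exp} are independent, centered and bounded by $O_p(N)$. Their variance is at most $s^2+o_p(1)$. Since $N/\sqrt n\to0$, their normalized sum is within $o_p(1)$, in bounded Lipschitz distance, of a centered normal law with that variance. The loss is bounded, uniformly continuous and increasing in absolute error. The limiting risk is therefore at most $\E\,\ell\{N(0,s^2)\}$.
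\end{proof}

\subsection{Parametric Efficiency}

\begin{proof}[Proof of Corollary~\ref{cor:trial}]
Put $I=e(1-e)\|\cS S\|_2^2$. At $\alpha=0$, treatment is independent of all other variables. The efficient score for $\alpha$ in the parametric model is thus $-(A-e)\cS S$, with variance $I$. The direction $\delta=-(A-e)S$, with $b$ the first unit vector, comes from a Lehmann path and so solves the linearized equation. Lemma~\ref{lem:lf} gives $\E(D^{\eff}_\alpha\cS\delta)=1$. By Cauchy--Schwarz, $\Sigma^{\eff}_{\alpha\alpha}\ge1/I$.

Conversely, let $(b,\delta)$ be the solution in Lemma~\ref{lem:lf} for $c$ equal to the first unit vector. Then $b_\alpha=\|\cS\delta\|_2^2=\Sigma^{\eff}_{\alpha\alpha}$. Subtracting the Lehmann direction shows that $\delta+(b^\top Z)S$ solves the linearized equation with $b=0$. Let $n_x$ be the corresponding signed perturbation of the conditional law $P_x$, and put $\sigma=n_{(1,x_0)}-n_{(0,x_0)}$. This measure has total mass zero.

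The two treatment arms share $P_x$ and $\theta=\theta_x$. Subtracting their linearized equations gives, for almost every $x_0$ and all $(t,x')$ by continuity,
\begin{equation}\label{eq:sig}
\theta\iint W_{12}(t)\,d\sigma\,dP_{x'}=\theta'\iint W_{21}(t)\,d\sigma\,dP_{x'},
\qquad\theta'=\theta_{x'} .
\end{equation}

Fix $t$. Define the rank $\zeta$ to be $\Lambda(0,T_1)$ if $T_1\le t$, to be $\Lambda(T_2,t)$ if $T_2\le t<T_1$, and to be $\zeta^*=\Lambda(t,t)$ otherwise. Pocock's rule compares these ranks. Under $P_{x'}$, the rank is the minimum of $\zeta^*$ and an exponential variable with rate $\theta'$. Let $\sigma^*=\sigma(\zeta=\zeta^*)$ and $\widehat\sigma(w)=\int_{\zeta<\zeta^*}e^{-w\zeta}\,d\sigma$. Then \eqref{eq:sig} becomes
\[
(\theta+\theta')\widehat\sigma(\theta')+\theta\sigma^*e^{-\theta'\zeta^*}=0 .
\]
The left side is an entire function of $\theta'$ that vanishes on an interval, so it vanishes identically. Taking $\theta'=-\theta$ gives $\sigma^*=0$. Then $\widehat\sigma=0$, so the image of $\sigma$ under the rank is zero. As $t$ varies, this shows that $\sigma(T_1>t,T_2>s)=0$ for all $s\le t$. Hence $\sigma=0$.

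It follows that $\delta$ differs between the two arms by exactly $-b_\alpha S$. Since the censoring mechanism does not depend on $A$, the scores $\cS\delta$ differ by $-b_\alpha\cS S$. Therefore $\|\cS\delta\|_2^2\ge b_\alpha^2I$, which gives $\Sigma^{\eff}_{\alpha\alpha}\le1/I$.
\end{proof}

\end{document}
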